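\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}

\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}

\begin{document}

\title[Graph braid groups that are right-angled Artin groups]
{Graph 2-braid groups, pure graph braid groups\\ and right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every braid index $n\ge2$, we determine the graphs whose pure
$n$-braid group is a right-angled Artin group. We also determine the
graphs whose full 2-braid group is one. For $n=2$ the two answers
agree: the graph must embed in the plane so that no cycle is enclosed
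by a disjoint cycle, and it must avoid three minors. For each $n\ge3$
at most four subgraphs are excluded. Necessity always comes from one
obstruction, a one-ended subgroup containing a braid that permutes the
particles cyclically. It follows that the nucleus conjecture of Kim,
Ko and Park holds for braid index 2, with finitely many nuclei.
\end{abstract}

\maketitle

\section{Introduction}
Ghrist \cite{Gh} modeled $n$ robots on a network of tracks by $n$
distinct particles on a graph $\Gamma$. Their collision-free motions
form the \emph{graph braid group} $B_n\Gamma$, the fundamental group
of the space of $n$-element subsets of $\Gamma$. The motions that
return every particle to its own position form the \emph{pure graph
braid group} $P_n\Gamma$.

A \emph{right-angled Artin group} $A_\Lambda$ has a generator for each
vertex of a finite simple graph $\Lambda$, and its only relations say
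that adjacent vertices commute. Ghrist conjectured that pure graph
braid groups have this form. The conjecture was restricted to planar
graphs when $P_2K_5$ and $P_2K_{3,3}$ turned out to be surface groups
\cite{Ab,AG}. It has since become the problem of deciding which graph
braid groups are right-angled Artin groups.

Most progress has concerned the full groups $B_n\Gamma$. They embed in
right-angled Artin groups by Crisp and Wiest \cite{CW}, and Connolly
and Doig \cite{CD} showed that they are right-angled Artin groups for
linear trees. Farley and Sabalka \cite{FS2} settled all trees and
expected the same answer for the pure groups. Kim, Ko and Park
\cite{KKP} settled all graphs for $n\ge5$, and Ko, La and Park
\cite{KLP} did so for $n=4$. For $n=2$, more than sixty minimal
obstructions were found in \cite{KKP}, and no complete list was
conjectured. Recently An and Oh \cite{AO} classified the free graph
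braid groups and gave further examples of 2-braid groups that are
right-angled Artin groups. An, Oh and Park \cite{AOP} showed that
$\Lambda$ is bipartite whenever $A_\Lambda$ embeds in a graph 2-braid
group. To our knowledge, there has been no classification for
$B_2\Gamma$, nor for $P_n\Gamma$ at any braid index. This article
gives both.

Graphs are finite and connected, and may have loops and multiple
edges. As in \cite{KKP}, $\Gamma$ \emph{contains} $\Gamma'$ if some
subdivision of $\Gamma$ has a subgraph homeomorphic to $\Gamma'$. Two
disjoint cycles in the plane are \emph{nested} if one encloses the
other. We need the following graphs.
\begin{itemize}
\item $I_0$ is the tree shaped like the letter H. Replacing the two
pendant edges by a loop at one end gives $I_1$, and doing so at both
ends gives $I_2$.
\item $T_0$ ($T_3$, respectively) is a tripod with two pendant edges
(a loop) added at each of its three ends.
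\item $R_0$ ($R_3$, respectively) is a triangle with a pendant edge (a
loop) added at each vertex.
\item $\Theta$ ($\Theta_4$, respectively) has two vertices joined by
three (four) edges, and $\Theta'$ is $\Theta$ with pendant edges added
at the midpoints of two of its edges.
\item $2C_m$ is a cycle of length $m$ with every edge doubled.
\end{itemize}
Define a class $\G_n$ of graphs for each $n\ge2$ by the following
table.
$$
\begin{tabular}{|c|l|}\hline
$n$ & $\Gamma$ belongs to $\G_n$ if\\\hline
$2$ & $\Gamma$ has a planar embedding without nested cycles,\\
 & and none of $T_3$, $R_3$, $2C_5$ is a minor of $\Gamma$\\\hline
$3$ & $\Gamma$ contains none of $I_2$, $\Theta_4$, $\Theta'$, $2C_3$\\\hline
$4$ & $\Gamma$ contains none of $I_1$, $T_0$, $R_0$, $\Theta$\\\hline
$\ge5$ & $\Gamma$ does not contain $I_0$\\\hline
\end{tabular}
$$

\begin{thma}
Let $n\ge2$. If $\Gamma\in\G_n$, then $P_n\Gamma$ is a right-angled
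Artin group. If $\Gamma\in\G_2$, then so is $B_2\Gamma$.
\end{thma}

\begin{thmb}
Let $n\ge2$. If $\Gamma\notin\G_n$, then $P_n\Gamma$ is not a
right-angled Artin group. If $\Gamma\notin\G_2$, then neither is
$B_2\Gamma$.
\end{thmb}

In particular, a pure graph braid group of index $n\ge5$ is a
right-angled Artin group only when it is free. So the expectation of
Farley and Sabalka holds for $n\le4$ and fails for $n\ge5$.

We proceed as follows. In \S\ref{s:two} we recall configuration spaces
and the presentations of tree braid groups, and prove Theorem~A for
$n\ge3$.

In \S\ref{s:three} we prove Theorem~A for $n=2$. The configurations on
the outer boundary of a plane graph form a M\"obius band with holes.
From it we obtain a minimal generating set that includes loops around
the faces. Loops around disjoint faces commute up to conjugation, and
the three excluded minors are what prevents these conjugations from
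being removed simultaneously.

In \S\ref{s:four} we use a Lefschetz number to show that $P_n\Gamma$
is not a right-angled Artin group when a one-ended subgroup of
$B_n\Gamma$ contains a braid inducing an $n$-cycle. Unlike the
cohomological obstructions of \cite{FS2,KKP,KLP}, this one passes
automatically from a subgraph to the whole graph. We then find it in
every graph outside $\G_n$, which proves Theorem~B.

In \S\ref{s:five} we deduce the case $n=2$ of
\cite[Conjecture~5.1]{KKP} and state a further conjecture.

\section{Configuration spaces and their presentations}\label{s:two}

\subsection{Configuration spaces}\label{ss:conf}
Let $UC_n\Gamma$ be the space of $n$-element subsets of $\Gamma$. Then
$B_n\Gamma=\pi_1(UC_n\Gamma)$, and $P_n\Gamma$ is the kernel of the
permutation homomorphism $\pi:B_n\Gamma\to S_n$. Paths are composed
from left to right. Subgraphs are taken in a subdivision when
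convenient. A vertex is \emph{essential} if its valency is at least 3,
and a \emph{leaf} if its valency is 1. We use the following standard
facts \cite{Ab,CW,FS1,Gh}.

After sufficient subdivision, $UC_n\Gamma$ deformation retracts onto
the finite non-positively curved cube complex $UD_n\Gamma$, whose
cells are the sets of $n$ pairwise disjoint closed cells of $\Gamma$.
In particular $B_n\Gamma$ is torsion-free. If $\Gamma_1,\dots,\Gamma_k$
are disjoint connected subgraphs and $\sum n_i=n$, then
$\prod B_{n_i}\Gamma_i$ injects into $B_n\Gamma$. If $\Gamma$ has an
essential vertex, then $\pi$ is onto. If it has at most one, then
$B_n\Gamma$ is free.

Suppose that $B_n\Gamma$ is the free product of a free group and
groups $A_i$. By the Kurosh theorem, $P_n\Gamma$ is a free product of
a free group and finitely many copies of the groups
$A_i\cap P_n\Gamma$. So it is a right-angled Artin group if these are.
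The next lemma will identify them.

\begin{lem}\label{lem:interval}
Let $\Lambda$ be bipartite with sides $Y=\{y_1,\dots,y_r\}$ and $C$,
and suppose that the neighbors of each $c\in C$ form a nonempty
interval in $y_1,\dots,y_r$. Let $A_\Lambda\to\Z_2$ send $Y$ to $1$
and $C$ to $0$. Its kernel is the right-angled Artin group on the
elements $y_i^2$, $y_iy_{i+1}^{-1}$ and $c\in C$, in which $c$ commutes
with those $y_i^2$ and $y_iy_{i+1}^{-1}$ whose letters are neighbors
of $c$.
\end{lem}

\begin{proof}
For an interval $Y'\subset Y$, the kernel of $F(Y')\to\Z_2$ is freely
generated by the $y_i^2$ and $y_iy_{i+1}^{-1}$ with letters in $Y'$.
Now $A_\Lambda$ is an HNN extension of $F(Y)$ with stable letters
$c\in C$, each centralizing such an $F(Y')$. Every vertex and edge
group maps onto $\Z_2$. So the kernel is an HNN extension with the
same stable letters, in which these groups are replaced by their
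kernels.
\end{proof}

\subsection{Presentations over trees}
Let $T$ be a tree with a base leaf $0$. The particles wait in a queue
at $0$ and are numbered from the front. At each essential vertex $u$,
number the branches not containing $0$ by $1,\dots,\mu=\mu(u)$ in any
order. Let $[k_1\cdots k_s]_u$ be the path that sends the first $s$
particles, one after another, into the branches $k_1,\dots,k_s$ of
$u$. Put
$$\langle k_1\cdots k_s\rangle_u=[k_1\cdots k_s]_u[k'_1\cdots k'_s]_u^{-1},$$
where $k'_1\cdots k'_s$ is the non-increasing rearrangement. In this
notation the Morse presentations read as follows.

\begin{pro}[\cite{FS1}, {\cite[\S2]{KKP}}]\label{pro:tree}
The group $B_nT$ is generated by the critical 1-cells, which are the
loops $\langle k_1\cdots k_s\rangle_u$ with $2\le s\le n$ and
$k_1\ge\dots\ge k_{s-1}<k_s$. For $n\le3$ they form a free basis.
Suppose that $n=4$ and that a path from $0$ passes through all
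essential vertices, leaving each by its last branch. Then defining
relators are the commutators of $\langle\mu\mu jk\rangle_u$ and
$\langle j'k'\rangle_{u'}$, where $u$ precedes $u'$ on the path.
\end{pro}

For $j\ne k$ put $y^u_{jk}=[jk]_u[kj]_u^{-1}$. Those with $j<k$ form a
basis $Y$ of $B_2T$. We regard $B_2T$ as a subgroup of $B_3T$ by
leaving the third particle at $0$. For a leaf $c\ne0$, define
$\sigma_c:B_2T\to B_3T$ by parking the first particle at $c$ while the
other two move. For a branch $m$ of $u$, put
$\sigma_m(y^u_{jk})=[mjk]_u[mkj]_u^{-1}$. This equals
$\sigma_c(y^u_{jk})$ whenever $c$ lies in the branch $m$.

\begin{lem}\label{lem:basis}
{\rm(1)} $B_3T$ is freely generated by $Y$ and the elements
$\sigma_m(y^u_{jk})$ with $j<k$ and $j\le m$.

{\rm(2)} Suppose that a leaf $c$ lies in the branch $m$ of $u$, and
that $y\in Y$ belongs to a vertex in a branch $k\ne m$ of $u$. Then
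$\sigma_c(y)=(W^u_{km})^{-1}\,y\,W^u_{km}$, where
$W^u_{km}=\sigma_k(y^u_{km})\,y^u_{km}$.
\end{lem}

\begin{proof}
The generators of length three in Proposition~\ref{pro:tree} are
\begin{align*}
\langle kjk\rangle&=\sigma_k(y_{jk}),&
\langle jjk\rangle&=\sigma_j(y_{jk})\,y_{jk}&&(j<k),\\
\langle kij\rangle&=\sigma_k(y_{ij}),&
\langle jik\rangle&=\sigma_j(y_{ik})\,y_{jk}&&(i<j<k).
\end{align*}
This proves (1). For (2), let two particles perform $y$ inside the
branch $k$ while a third rests in the branch $m$. Joining this loop to
the base point along $[kkm]_u$ gives $y$, and joining it along
$[mkk]_u$ gives $\sigma_c(y)$. Finally
$[kkm]_u[mkk]_u^{-1}=W^u_{km}$.
\end{proof}

Now suppose that a vertex $v$ of $\Gamma$ meets every cycle. Cutting
$\Gamma$ at $v$ produces trees, with one \emph{marked} leaf for each
half-edge at $v$. In each tree choose a marked leaf as the base $0$.
The next lemma uses the usual decomposition at a vertex (compare
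\cite{ADK,Be}).

\begin{lem}\label{lem:cut}
The group $B_3\Gamma$ is the free product of a free group and groups
$G_T$, one for each of these trees $T$. The group $G_T$ is obtained
from $B_3T$ by adding a generator $s_c$ for each marked leaf $c\ne0$
of $T$ and finitely many generators $f$, with relations
$$s_c\,y\,s_c^{-1}=\sigma_c(y),\qquad fy=yf\qquad(y\in Y).$$
Each $s_c$ induces a 3-cycle, and each $f$ is pure.
\end{lem}

\begin{proof}
Let $\Gamma_v$ be the disjoint union of the trees. Up to homotopy,
$UC_3\Gamma$ is a graph of spaces. Its vertex spaces are the
components of $UC_3\Gamma_v$, and the components of $UC_2\Gamma_v$,
which represent the configurations with a particle at $v$. For each
marked leaf, a cylinder joins $UC_2\Gamma_v$ to $UC_3\Gamma_v$ by
adding a particle at that leaf.

Let $G_T$ be the fundamental group of the part in which at least two
particles lie in $T$. All vertex and edge spaces outside these parts
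are contractible, which gives the free product. The cylinders for the
marked leaves of $T$ give the stable letters $s_c$, which send the
first particle through $c$ and $v$ to the rear of the queue. The
cylinders for the marked leaves of the other trees give the stable
letters $f$, which send the third particle around a loop outside $T$.
\end{proof}

\subsection{Proof of Theorem A for $n\ge3$}
Let $\Gamma\in\G_n$. If $\Gamma$ has at most one essential vertex,
then $P_n\Gamma$ is free. This settles $n\ge5$, since a graph with two
essential vertices contains $I_0$.

\begin{proof}[Proof for $n=4$]
Assume that there are at least two essential vertices. If $\Gamma$ is
a tree, they lie on a path since $\Gamma$ does not contain $T_0$. By
Proposition~\ref{pro:tree}, $B_4\Gamma=A_\Lambda*F$ with $F$ free,
where $\Lambda$ is the following bipartite graph. One side consists of
the $\langle\mu\mu jk\rangle_u$ with $u$ not the last essential
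vertex, which induce $(34)$. The other consists of the
$\langle jk\rangle_u$ with $u$ not the first, which induce $(12)$.
Order both sides along the path. The neighborhoods in the first side
are nonempty initial segments, and those in the second are nonempty
final segments. The latter property survives an application of
Lemma~\ref{lem:interval} to the first side. So two applications of
that lemma show that $A_\Lambda\cap P_4\Gamma$ is a right-angled Artin
group.

Suppose that $\Gamma$ has a cycle. As $I_1$ is excluded, every cycle
contains every essential vertex. As $R_0$ and $\Theta$ are excluded,
$\Gamma$ is a cycle with pendant edges at exactly two vertices $u,u'$.
Delete a short open arc from the cycle to get a tree $T$. Let $0$ be
the new leaf next to $u$, and number the branches so that the other
new leaf is in the last branch at both $u$ and $u'$. Then $B_4\Gamma$
is the HNN extension of $B_4T$ with relations
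$$s\langle k_1\cdots k_r\rangle s^{-1}=\langle\mu k_1\cdots k_r\rangle,$$
one for each generator of $B_3T$. Use them to eliminate all generators
that begin with $\mu$. The remaining relators are the commutators of
$s^2\langle jk\rangle_us^{-2}$ and $\langle j'k'\rangle_{u'}$. Replace
the generator $\langle jk\rangle_u$ by
$s^2\langle jk\rangle_us^{-2}=\langle\mu\mu jk\rangle_u$. Then
$B_4\Gamma$ is the free product of a free group and the same subgroup
$A_\Lambda$ as for $T$, and we conclude as before.
\end{proof}

\begin{proof}[Proof for $n=3$]
We first find a vertex meeting every cycle. Any two cycles meet, since
$I_2$ is excluded. If $\Gamma$ does not contain $\Theta$, then its
cycles are blocks, and so they have a common vertex. Otherwise take a
copy of $\Theta$ with ends $u,v$. As $\Theta'$ is excluded, two of its
arcs have no essential vertex in their interiors. Every cycle meets
their union, and so contains $u$ or $v$. Suppose that a cycle $C$
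avoids $v$ and a cycle $C'$ avoids $u$. If they meet in one vertex,
they form $2C_3$ with the two arcs. If they meet in more, then $C'$,
the component of $C-C'$ through $u$, and one of the two arcs form a
subdivided $K_4$, which contains $\Theta'$. Hence $u$ or $v$ meets
every cycle. Say $v$ does.

Consider a tree $T$ in Lemma~\ref{lem:cut}, and the subtree spanned by
its marked leaves. A branch vertex of this subtree has exactly three
branches in it, since $\Theta_4$ is excluded. Two of these are arcs
containing no further essential vertex of $T$, since $\Theta'$ is
excluded. Thus there are at most four marked leaves. If there is only
one, there are no generators $s_c$. Otherwise we can name them $0$,
$\gamma$, and possibly $\beta$ and $\alpha$, as follows. The path from
$0$ to $\gamma$ passes through essential vertices $u_1,\dots,u_p$. The
leaf $\beta$ is adjacent to $u_p$. The leaf $\alpha$ is adjacent to
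$u_1$, and occurs only if $\beta$ does and $p\ge2$.

At each $u_i$, give the last numbers to the branches containing marked
leaves. There are at most two of these. So if $m$ is one of them and
$y\in Y$ belongs to $u_i$, then $\sigma_m(y)$ is in the basis of
Lemma~\ref{lem:basis}. We eliminate it by the relation for $s_\gamma$
if $m$ contains $\gamma$, and by that for $s_\beta$ or $s_\alpha$
otherwise. Call $i$ the \emph{level} of $y\in Y$ if $y$ belongs to
$u_i$ or to a vertex in an unmarked branch of $u_i$. By
Lemma~\ref{lem:basis}(2), the remaining relations are equivalent to
the following.
\begin{enumerate}
\item[(i)] $s_\gamma^{-1}s_\beta$ commutes with all $y$ of level $<p$.
\item[(ii)] $W^{u_1}_{km}s_\alpha$ commutes with all $y$ of level
$>1$, where $k$ and $m$ are the branches of $u_1$ containing $\gamma$
and $\alpha$.
\item[(iii)] Let $k$ be an unmarked and $m$ a marked branch of $u_i$,
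and let $c$ be the leaf chosen in $m$ above. Then $W^{u_i}_{km}s_c$
commutes with all $y$ belonging to vertices in the branch $k$.
\item[(iv)] Each $f$ commutes with all $y$.
\end{enumerate}
In (ii), $W^{u_1}_{km}$ is now a word in $s_\gamma$ and $Y$. In (iii),
$W^{u_i}_{km}$ involves the generator $\sigma_k(y^{u_i}_{km})$ exactly
once, and this generator appears nowhere else. So the elements in (i),
(ii) and (iii) can replace the generators $s_\beta$, $s_\alpha$ and
$\sigma_k(y^{u_i}_{km})$.

Hence $G_T=A_\Lambda*F$ with $F$ free and $\Lambda$ bipartite. One
side is $Y$. The other consists of those elements in (i)--(iv) that
have a neighbor. They are pure, because they induce even permutations
commuting with $\pi(y)=(12)$. Order $Y$ by level, keeping each
unmarked branch together. Then Lemma~\ref{lem:interval} applies, and
$A_\Lambda\cap P_3\Gamma$ is a right-angled Artin group.
\end{proof}

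\section{Graphs without nested cycles}\label{s:three}
In this section $n=2$. For a plane graph $\Gamma$, let $O$ be the
boundary of the unbounded region. There are no nested cycles if and
only if $O$ meets every cycle. We call $\Gamma$ \emph{standard} if, in
addition, every bounded region is bounded by a cycle. These cycles are
called \emph{faces}, and $D_F$ denotes the closed disc bounded by a
face $F$.

\begin{lem}\label{lem:standard}
If $\Gamma'$ is obtained from $\Gamma$ by deleting a pendant edge,
then $B_2\Gamma=B_2\Gamma'*F$ with $F$ free. A graph without leaves
that embeds without nested cycles has a standard embedding.
\end{lem}

\begin{proof}
Let the pendant edge $e$ be attached at $v$, and let $\Gamma''$ be the
subgraph spanned by the vertices of $\Gamma'$ other than $v$. Then
$UD_2\Gamma$ is obtained from $UD_2\Gamma'$ by attaching the cylinder
$e\times\Gamma''$ along one end and then adding 0-cells and 1-cells.
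This proves the first statement.

For the second, choose an embedding without nested cycles that has as
many edges in $O$ as possible. If a bounded region is not bounded by a
cycle, then some subgraph lies inside the outer cycle of that region
and is attached to the rest only at a vertex $z$ of this cycle. The
subgraph has a cycle since there are no leaves. Its cycles meet $O$,
so they all pass through $z$ and $z\in O$. Moving the subgraph into
the unbounded region at $z$ contradicts the choice of embedding.
\end{proof}

\subsection{Generators}
Let $\Gamma$ be standard. Let $w:S\to O$ be the closed walk around the
unbounded region, where $S$ is a circle. The following fact will be
used often.
\begin{itemize}
\item[$(\ast)$] If $L$ is a connected subgraph meeting $O$ and $K$ is a
component of $\Gamma-L$, then $w^{-1}(K)$ is an open arc or is empty.
\end{itemize}
Indeed, $K$ and $\Gamma-K$ are disjoint and connected, so their
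preimages cannot interleave on $S$ by the Jordan curve theorem.

Define a graph $\Delta$ as follows. A vertex is a pair $v=(F,K)$ of a
face $F$ and a component $K$ of $\Gamma-F$ that meets $O$. Its
\emph{gap} is the arc $J_v=w^{-1}(K)$. Two vertices $(F,K)$ and
$(F',K')$ are adjacent if $F'\subset K$ and $F\subset K'$. So the
edges of $\Delta$ correspond to the pairs of disjoint faces. Such
pairs give a basis of the second homology in \cite{BF}, and similar
pairs $(F,K)$ appear in \cite{AOP}.

Let $M$ be the set of pairs $\{x,y\}\subset S$ with $w(x)\ne w(y)$. It
is an open subset of the open M\"obius band $UC_2S$, and $w$ maps it
to $UC_2\Gamma$. For each face $F$ choose $p_F\in w^{-1}(F)$. Each
vertex $v=(F,K)$ then determines an arc
$$\alpha_v=\{\{p_F,y\}\mid y\in J_v\}\subset M.$$
Form a space $Z$ by attaching a circle to $M$ at a point of each
$\alpha_v$. Extend $w$ to a map $Z\to UC_2\Gamma$ by letting the
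particle at $w(p_F)$ run around $F$ along this circle. Finally, let
$X_O\subset UC_2\Gamma$ consist of the configurations with at least
one particle on $O$.

\begin{lem}\label{lem:lift}
The space $Z$ is connected, and $\pi_1Z$ and $\pi_1X_O$ have the same
image in $B_2\Gamma$.
\end{lem}

\begin{proof}
Let $z\in O$, let $K$ be a component of $\Gamma-z$, and put
$J=w^{-1}(K)$. No cycle of $K$ encloses $z$, so the bounded regions of
$K$ are those of the faces $F\subset K$. Join a point inside each such
$F$ to the unbounded region by an arc through $w(p_F)$. These arcs
become disjoint after a small perturbation. Hence $\pi_1K$ is
generated by the loops that follow $w(J)$ to $w(p_F)$, go around $F$,
and return. With the other particle parked at $z$, these loops come
from $Z$.

Call a path a \emph{move} if one particle is parked on $O$ and the
other travels between two points of $O$. We have shown that a move
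lifts to $Z$ up to homotopy. The preimages in $S$ of the parked
particle and of the two ends can be prescribed. In particular,
constant moves allow us to change the preimage of either particle. So
every concatenation of moves lifts, with prescribed ends. This shows
that $Z$ is connected.

The map from $Z$ takes values in $X_O$. Conversely, a loop in $X_O$ is
homotopic to a sequence of steps in which one particle is parked. If
the parked particle is at a point $z\notin O$, we may assume that the
other crosses a short arc $e\subset O$ containing at most one
essential vertex. Since $\Gamma$ is standard, no single vertex
separates $z$ from $O$. So the parked particle can go to $O$ avoiding
$e$ before the step and return after it. Thus a loop in $X_O$ based on
$O$ is homotopic in $UC_2\Gamma$ to a concatenation of moves.
\end{proof}

Let $G_O$ denote this common image. The group $\pi_1Z$ is free of rank
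$r=1-\chi(M)+|V(\Delta)|$. Let $q$ be the number of edges of $\Delta$,
and write $\chi=\chi(UD_2\Gamma)$.

\begin{lem}\label{lem:gen}
The group $B_2\Gamma$ is generated by $G_O$ and $1-\chi+q-r$ further
elements.
\end{lem}

\begin{proof}
Let $N=UC_2S-M$, and let $\chi_c$ denote the Euler characteristic with
compact supports. As $M$ is a surface,
$\chi(M)=\chi_c(M)=-\chi_c(N)$. We use induction on the number of
faces.

Suppose that $\Gamma$ is a tree with $E$ edges. Then $O=\Gamma$, so
$G_O=B_2\Gamma$. The set $N$ consists of an open arc for each edge and
$\binom d2$ points for each vertex of valency $d$. So
$\chi(M)=E-\sum\binom d2$. Counting the cells of $UD_2\Gamma$ gives
$$\chi=\binom{E+1}2-E(E-1)+\binom E2-\sum\binom d2=\chi(M).$$
Hence $1-\chi+q-r=0$.

Otherwise some face $F$ has an edge in $O$. Subdivide this edge into
three and delete the middle edge $e$, with ends $a$ and $b$. The
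result $\Gamma'$ is standard, and we mark its data with primes. The
circle $S$ is the union of an arc over $e$ and a closed arc $A$. Then
$S'=A\cup B$, where $w'$ embeds the arc $B$ onto $F$ minus the
interior of $e$. We keep the points $p_{F_1}\in A$ for the faces
$F_1\ne F$.

Let $g$ be the number of gaps of $F$. Let $t$ be the number of other
faces meeting $F$, and let $\kappa$ be the number of gaps of $\Gamma'$
contained in $B$. If $F_1$ meets $F$, its gap containing $e$ splits
into two gaps of $\Gamma'$, and any other new gap of $F_1$ lies in
$B$. If $F_1$ is disjoint from $F$, its number of gaps is unchanged.
Thus
$$|V(\Delta')|=|V(\Delta)|-g+t+\kappa.$$
The set $N'-N$ is homeomorphic to $w^{-1}(F)$ minus the closed arc
over $e$, which has $\chi_c=g-1$. So $\chi(M')=\chi(M)-g+1$, and
$$r-r'=1-t-\kappa.$$
The complex $UD_2\Gamma$ is obtained from $UD_2\Gamma'$ by attaching a
cylinder $e\times\Gamma''$ along both ends, where $\Gamma''$ is the
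connected subgraph spanned by the vertices other than $a,b$. If
$\Gamma'$ has $\beta'$ faces, then $\chi'-\chi=1-\beta'$ and
$q-q'=\beta'-t$. Altogether, $1-\chi+q-r$ exceeds $1-\chi'+q'-r'$ by
$\kappa$.

By the same description, $B_2\Gamma$ is generated by $B_2\Gamma'$ and
any one loop that crosses $e$ once. This loop can be taken in $UC_2O$,
and so in $G_O$. It remains to show that $G_{O'}$ lies in the subgroup
generated by $G_O$ and $\kappa$ elements. The pairs in $M'$ with both
points in $B$ form a triangle, which deformation retracts onto its two
sides where one point is $a$ or $b$. So $M'$ deformation retracts onto
the pairs with a point in $A$, and these map into $X_O$. A circle of
$Z'$ whose gap meets $A$ can be attached with the parked particle in
$A$, and then it also maps into $X_O$. Exactly $\kappa$ circles are
left.
\end{proof}

\subsection{Closed walks in $\Delta$}
If $v=(F,K)$ and $v'=(F',K')$ are adjacent, then $\alpha_v$ and
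$\alpha_{v'}$ cross at $\{p_F,p_{F'}\}$. Define
$\lambda:\Delta\to M$ by sending $v$ to a point of $\alpha_v$, and the
edge $vv'$ to a path in $\alpha_v\cup\alpha_{v'}$ through the
crossing. We will show that $\lambda$ is null-homotopic on each
component when $\Gamma\in\G_2$.

Call faces $F_i$, $i\in\Z_m$, an \emph{antihole} if
$F_i\cap F_j=\emptyset$ exactly when $j=i\pm1$. For $m\ge5$ these
faces are distinct. A \emph{link} between two faces is an arc that
joins the centers of their discs through a common vertex and otherwise
lies in the two open discs.

\begin{lem}\label{lem:antihole}
If there is an antihole of length $5$, then $2C_5$ is a minor of
$\Gamma$. In an antihole of length $m\ge7$, the number $m$ is even,
and the faces whose indices have a given parity share a vertex.
\end{lem}

\begin{proof}
Let $m=5$, and reindex so that $F_i$ meets exactly $F_{i\pm1}$. The
disjoint cycles $F_{i-1}$ and $F_{i+1}$ lie outside $F_i$, so their
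intersections with $F_i$ do not interleave. Hence these intersections
lie in disjoint subpaths $P_i^-$ and $P_i^+$ of $F_i$. The five sets
$P_i^+\cup P_{i+1}^-$ are connected and disjoint. Contracting them
turns $\bigcup F_i$ into a subdivision of $2C_5$ with possibly some
extra loops.

Now let $m\ge7$. Two links involving four different faces are
disjoint unless these faces share a vertex. By van Kampen's theorem,
any map from $K_{3,3}$ to the plane sends some two disjoint edges to
intersecting sets.

For $m=7$, no four faces share a vertex. Join $F_0,F_1,F_2$ to
$F_4,F_5,F_6$ by links, going from $F_0$ to $F_6$ by way of $F_3$.
This contradicts van Kampen's theorem.

For $m\ge8$ and $4\le j\le m-4$, join $F_0,F_1,F_2$ to
$F_j,F_{j+1},F_{j+2}$ by links. The only four of these faces that meet
pairwise are $F_0,F_2,F_j,F_{j+2}$. So these four share a vertex
$z_j$, and clearly $z_j\ne z_{j+1}$.

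At most two vertices of $F_0\cap F_2$ lie on other faces of the
antihole. For otherwise three links between $F_0$ and $F_2$ form a
theta-curve disjoint from $D_{F_1}$. Every other face of the antihole
meets $F_1$, so it lies in the closure of the region containing $F_1$.
But this closure misses one of the three vertices.

It follows that $z_4=z_6=\cdots$. If $m$ is even, this vertex lies on
all even faces, and the odd faces are treated by shifting the indices.
If $m$ is odd, it lies on $F_0,F_2,\dots,F_{m-3}$. By shifting, we get
a vertex $y_i$ on $F_i,F_{i+2},\dots,F_{i+m-3}$ for each $i$. Since
$m\ge9$, each of $y_0,y_{-2},y_{-4}$ lies on $F_0$, on $F_2$ and on
another face. They are distinct, because $y_0\in F_{-3}$ and
$y_{-2},y_{-4}\in F_{-2}$, while $y_{-2}\in F_{-5}$ and
$y_{-4}\in F_{-4}$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:walk}
If none of $T_3$, $R_3$, $2C_5$ is a minor of the standard graph
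$\Gamma$, then $\lambda$ sends every closed walk to a null-homotopic
loop in $M$.
\end{lem}

\begin{proof}
First, $\Delta$ has no triangle. A triangle gives three disjoint
cycles, any two of which are joined by a path avoiding the third.
Contract each to a vertex with a loop. If some component of the
complement of the three vertices is adjacent to all of them, we get
the minor $T_3$. Otherwise we get $R_3$.

Consider a closed walk $v_i=(F_i,K_i)$, $i\in\Z_m$, and write
$p_i=p_{F_i}$. At the $i$-th step of the corresponding loop, one
particle rests at $p_i$ and the other goes from $p_{i-1}$ to $p_{i+1}$
along the arc avoiding $p_i$. Call the walk \emph{split} if $m$ is
even and there is a set $K$ as in $(\ast)$ that contains the odd faces
and misses the even ones. The loop of a split walk lies in the
rectangle $(S-w^{-1}K)\times w^{-1}K\subset M$, so it is
null-homotopic.

Suppose that the lemma fails, and take a shortest walk whose loop is
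not null-homotopic. Then $m\ge4$. We claim that its faces form an
antihole.

Suppose that $F_0\cap F_2=\emptyset$. Since $v_0$ and $v_2$ are not
adjacent, we may assume by symmetry that $F_2$ misses $K_0$. Then
$K_0\subset K_2$, because both contain $F_1$. So $F_{-1}\subset K_2$.
The connected set $\Gamma-K_0$ contains $F_0$ and $F_2$ and misses
$F_{-1}$, so $F_2\subset K_{-1}$. Thus $v_{-1}$ is adjacent to $v_2$.
The closed walk $v_{-1}v_0v_1v_2$ is split by $K_0$, so our walk can
be shortened. Hence $F_i$ meets $F_{i+2}$ for all $i$.

Next let $3\le d\le m-2$, and suppose inductively that $F_i$ meets
$F_{i+d-1}$ for all $i$. If $F_0\cap F_d=\emptyset$, then
$F_d\subset K_0$ since $F_d$ meets $F_1$, and likewise
$F_0\subset K_d$. The edge $v_0v_d$ then divides the walk into two
shorter ones, which is impossible. This proves the claim.

If $m=4$, the walk is split, with $L=F_0\cup F_2$ in $(\ast)$. So by
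Lemma~\ref{lem:antihole}, $m$ is even and $m\ge6$.

All the faces $F_i$ lie in one block. Otherwise
$\Gamma=\Gamma_1\cup\Gamma_2$ with $\Gamma_1\cap\Gamma_2$ a vertex $z$
and with some $F_i$ on each side. We may assume that $F_0$ lies in
$\Gamma_1$ and avoids $z$. Then only $F_{\pm1}$ can lie in $\Gamma_2$,
and we may assume that $F_1$ does. Now $F_3$ and $F_4$ lie in
$\Gamma_1$ and meet $F_1$. So both contain $z$, which is impossible.

Composing $w$ with the retraction of $\Gamma$ onto this block gives a
monotone map $\rho$ from $S$ onto the outer cycle of the block. Our
loop lies in
$$M_\rho=\{\{x,y\}\mid\rho(x)\ne\rho(y)\}\subset M,$$
which is homotopy equivalent to a M\"obius band. The core of this band
exchanges the particles. So $\pi_1M_\rho=\Z$ injects into
$\pi_1(UC_2\mathbb R^2)=\Z$, and it suffices to show that the loop is
null-homotopic in $UC_2\mathbb R^2$.

Let $\widehat K_i$ be the union of $K_i$ and the discs of the faces
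contained in it. This set is simply connected, misses $D_{F_i}$, and
contains $D_{F_{i\pm1}}$. So we may replace our loop by any loop in
whose $i$-th step one particle stays in $D_{F_i}$ while the other goes
from $D_{F_{i-1}}$ to $D_{F_{i+1}}$ inside $\widehat K_i$. If $m\ge8$,
Lemma~\ref{lem:antihole} allows us to take a constant loop.

If $m=6$, let one particle follow a closed curve $\xi$ of three links
through the even faces, and the other a similar curve $\eta$ through
the odd faces. A vertex common to two even faces lies on no odd face,
so $\xi$ misses the odd discs. These discs meet $O$, so they lie in
the unbounded component of $\mathbb R^2-\xi$. Therefore $\xi$ does not
wind around any point of $\eta$, and likewise $\eta$ does not wind
around any point of $\xi$. So the loop is null-homotopic in this case
too.
\end{proof}

\subsection{Proof of Theorem A for $n=2$}
Let $\Gamma\in\G_2$. By Lemma~\ref{lem:standard} and the Kurosh
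theorem, it suffices to prove the following.

\begin{thm}
Let $\Gamma\in\G_2$ be standard. Then $B_2\Gamma=A_\Delta*F$, where
$F$ is free and the generators of $A_\Delta$ are pure braids.
\end{thm}

\begin{proof}
Put $G=B_2\Gamma$. For each component of $\Delta$, join the base point
of $M$ to the image of one vertex, and from there to the images of the
other vertices along $\lambda$. Let $x_v\in\pi_1Z$ be the circle of
$v$, joined to the base point in this way. Then $\pi_1Z$ is the free
product of $\pi_1M$ and the free group on the $x_v$. By
Lemma~\ref{lem:walk}, the connecting paths do not depend on the route
taken in $\Delta$. So if $v=(F,K)$ and $v'=(F',K')$ are adjacent, then
$x_v$ and $x_{v'}$ map to the two generators of the torus
$F\times F'$, and they commute in $G$. By Lemma~\ref{lem:gen} we
obtain a surjection
$$A=A_\Delta*F\longrightarrow G,$$
where $A$ has $1-\chi+q$ generators.

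A 2-cycle in $UD_2\Gamma$ transfers to a 2-cycle in
$\Gamma\times\Gamma$, and this embeds $H_2(G)$ in
$H_1(\Gamma)\otimes H_1(\Gamma)$. The torus $F\times F'$ goes to
$[F]\otimes[F']-[F']\otimes[F]$. The faces form a basis of
$H_1(\Gamma)$, so the $q$ tori form a basis of a direct summand of
$H_2(G)$. For the Betti numbers of $G$ we get
$$1-\chi+q\ \ge\ b_1\ =\ 1-\chi+b_2\ \ge\ 1-\chi+q.$$
Hence $H_1(A)\to H_1(G)$ is an isomorphism and $H_2(A)\to H_2(G)$ is
onto. Let $R$ be the kernel of $A\to G$. The exact sequence
$$H_2(A)\to H_2(G)\to R/[A,R]\to H_1(A)\to H_1(G)$$
of Stallings \cite{St} gives $R=[A,R]$. Since right-angled Artin
groups are residually nilpotent \cite{DK}, $R$ is trivial.
\end{proof}

\section{Graphs not in $\G_n$}\label{s:four}
By the theorems of Grushko and Stallings,
$B_n\Gamma=G_1*\dots*G_k*F$ with each $G_i$ one-ended and $F$ free. We
call the conjugates of the $G_i$ \emph{factors}. They are the
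nontrivial vertex stabilizers of an action on a tree with trivial edge
stabilizers, and this has the following consequences.
\begin{itemize}
\item Every one-ended subgroup lies in a factor. This includes a
product of two finitely generated infinite groups.
\item Distinct factors meet trivially, and an element that conjugates
a nontrivial element of a factor into that factor belongs to it.
\item The commutator of nontrivial elements of distinct factors lies
in no factor.
\end{itemize}
The factors of a group $A_\Lambda$ are the conjugates of the subgroups
generated by the components of $\Lambda$ with at least two vertices.

We say that $\Gamma$ is \emph{$n$-obstructed} if a one-ended subgroup
of $B_n\Gamma$ contains a braid that induces an $n$-cycle. By
\S\ref{ss:conf}, a graph containing an $n$-obstructed graph is itself
$n$-obstructed.

\subsection{Cyclic permutations in one-ended subgroups}
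The first lemma is a special case of the description of centralizers
by Genevois \cite{Ge}. We include the short proof.

\begin{lem}\label{lem:ncycle}
If $g\in B_n\Gamma$ induces an $n$-cycle, then no nontrivial power of
$g$ lies in a subgroup isomorphic to $\Z^2$.
\end{lem}

\begin{proof}
Let $A$ be the right-angled Artin group generated by the edges of
$\Gamma$, in which disjoint edges commute. Recording the edges
traversed defines a local isometry from $UD_n\Gamma$ to the Salvetti
complex of $A$ \cite{CW}. Change the base point so that $g$ is an edge
loop that is shortest in its free homotopy class. Its word in $A$ is
then cyclically reduced. Let $E$ be the set of edges in this word.
Since $\pi(g)$ is an $n$-cycle, the union of $E$ is connected and
contains all the particles.

By the centralizer theorem of Servatius \cite{Se}, the centralizer of
$g^k$ in $A$ is $\Z\times A'$, where $A'$ is generated by the edges
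disjoint from all edges of $E$. If $g^k$ lies in a $\Z^2$, then $A'$
contains a nontrivial braid. A shortest edge loop representing this
braid spells a reduced word, whose letters therefore generate part of
$A'$. But no particle is on an edge disjoint from those of $E$, so the
first step of this loop is impossible.
\end{proof}

The invariance of maximal joins used next goes back to Charney, Crisp
and Vogtmann \cite{CCV}.

\begin{lem}\label{lem:join}
Let $\Lambda$ be connected with at least two vertices, and let
$\varphi$ be an automorphism of $A_\Lambda$ such that
$\sum_k(-1)^k\operatorname{tr}(\varphi_*|H_k(A_\Lambda;\mathbb Q))\ne1$.
Then $\varphi$ preserves the conjugacy class of a subgroup whose
normalizer is a product of two infinite groups.
\end{lem}

\begin{proof}
A \emph{join} is a set of vertices $J=J_1\sqcup J_2$ with $J_1,J_2$
nonempty and every vertex of $J_1$ adjacent to every vertex of $J_2$.
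Let $\mathcal S$ be the family of nonempty intersections of maximal
joins. By Laurence \cite{La}, $\varphi=\varphi_0\theta$, where
$\theta$ is a symmetry of $\Lambda$ and $\varphi_0$ is a product of
inversions, transvections and partial conjugations.

We claim that $\varphi_0$ preserves the conjugacy class of $A_\Sigma$
for each $\Sigma\in\mathcal S$. If a vertex $x$ is not in a maximal
join $J$, then both $J_1$ and $J_2$ have vertices outside the star
$\st(x)$, since otherwise $J\cup\{x\}$ is a join. A transvection
$v\mapsto vx$ requires $\lk(v)\subset\st(x)$. So every maximal join
containing $v$ contains $x$, and $A_\Sigma$ is preserved. A partial
conjugation by $x$ preserves $A_\Sigma$ if $x\in\Sigma$. Otherwise $x$
is not in some maximal join $J\supset\Sigma$. Then $J-\st(x)$ is
connected, so the partial conjugation acts on $A_J$ either trivially
or as conjugation by $x$. This proves the claim.

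For $k\ge1$, the $k$-cliques form a basis of
$H_k(A_\Lambda;\mathbb Q)$. Every clique $\tau$ lies in a join, and so
in a smallest member $\Sigma(\tau)$ of $\mathcal S$. By the claim,
$\varphi_*(\tau)$ is a combination of cliques in $\theta\Sigma(\tau)$.
The hypothesis implies that some $\tau$ occurs in $\varphi_*(\tau)$.
For $\Sigma=\Sigma(\tau)$ we then have $\Sigma\subset\theta\Sigma$, so
$\Sigma=\theta\Sigma$. Thus $\varphi$ preserves the conjugacy class of
$A_\Sigma$.

The normalizer of $A_\Sigma$ is $A_\Sigma\times A_{\lk\Sigma}$, where
$\lk\Sigma$ is the set of vertices adjacent to all of $\Sigma$
\cite{CCV}. If $\lk\Sigma$ is empty, then $\Sigma$ meets both sides of
a join containing it, and $A_\Sigma$ is itself a product.
\end{proof}

\begin{pro}\label{pro:criterion}
If $\Gamma$ is $n$-obstructed, then $P_n\Gamma$ is not a right-angled
Artin group. If $\Gamma$ is $2$-obstructed, then neither is
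$B_2\Gamma$.
\end{pro}

\begin{proof}
Let $G_1$ be a factor containing a braid $g$ that induces an
$n$-cycle. Suppose that $P_n\Gamma$ is a right-angled Artin group. The
group $A=G_1\cap P_n\Gamma$ is a one-ended free factor of $P_n\Gamma$.
So $A\cong A_\Lambda$ with $\Lambda$ as in Lemma~\ref{lem:join}.

As a retract of $B_n\Gamma$, the group $G_1$ has a finite resolution
by finitely generated projective modules. Its $A$-coinvariants form a
finite complex of projective $\Z[G_1/A]$-modules that computes
$H_*(A)$. By Swan's theorem \cite{Sw}, these modules become free over
$\mathbb Q[G_1/A]$. Since $g\notin A$, the alternating sum of the
traces of $g$ on $H_*(A;\mathbb Q)$ is therefore $0$.

By Lemma~\ref{lem:join}, some $g'\in gA$ normalizes a subgroup whose
normalizer in $A$ is a product of two infinite groups. Then $(g')^n$
lies in this product, and hence in a $\Z^2$. This contradicts
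Lemma~\ref{lem:ncycle}.

If $B_2\Gamma$ is a right-angled Artin group, then $G_1$ is generated
by elements that lie in copies of $\Z^2$. These are pure by
Lemma~\ref{lem:ncycle}, which contradicts $g\in G_1$.
\end{proof}

It remains to show that every graph outside $\G_n$ is $n$-obstructed.
One particle on a cycle, or two on a tripod, generate an infinite
cyclic braid group. The next lemma moves such pieces past each other.

\begin{lem}\label{lem:chain}
Let $m$ be odd. Let $C_i$, $i\in\Z_m$, be subgraphs such that
$C_{i-1}$ and $C_{i+1}$ lie in the same component of $\Gamma-C_i$ for
every $i$. If the $C_i$ are cycles, then $\Gamma$ is $2$-obstructed.
If they are tripods, then $\Gamma$ is $4$-obstructed.
\end{lem}

\begin{proof}
Start with $n/2$ particles on each of $C_0$ and $C_1$. For
$i=1,\dots,m$, move the particles on $C_{i-1}$ to $C_{i+1}$ within
$\Gamma-C_i$. We may end at the initial configuration, and we get a
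braid $g$. Since $m$ is odd, $g$ interchanges the two sets of
particles.

After the $i$-th step there is a subgroup
$Z_i=B_{n/2}C_i\times B_{n/2}C_{i+1}\cong\Z^2$, which we carry back to
the base point along the path. The groups $Z_{i-1}$ and $Z_i$ share
$B_{n/2}C_i$. So all the $Z_i$ lie in one factor. As
$Z_m=gZ_0g^{-1}$, this factor contains $g$. For $n=4$ it also contains
a transposition $h\in B_2C_0$, and one of $g$ and $gh$ induces a
4-cycle.
\end{proof}

\subsection{Proof of Theorem B for $n\ge3$}
We show that each excluded graph is $n$-obstructed.

\emph{The graphs $I_0$, $I_1$, $I_2$.} Each consists of two ends
$E_1,E_2$ joined by an arc, where an end is a cycle or a tripod. Put
$k_i=1$ if $E_i$ is a cycle and $k_i=2$ if it is a tripod. In each
case $n>k_1+k_2$. Place $k_i$ particles on $E_i$ and the rest on the
arc. Let $E_i^+$ be $E_i$ together with a part of the arc that holds
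these remaining particles and stops short of the other end. The
products
$$B_{k_1}E_1\times B_{n-k_1}E_2^+\quad\text{and}\quad
B_{n-k_2}E_1^+\times B_{k_2}E_2$$
intersect nontrivially, so they lie in one factor. Its image contains
the symmetric groups on two overlapping sets that cover all the
particles. Hence its image is $S_n$.

\emph{The graphs $T_0$ and $R_0$ for $n=4$.} Apply
Lemma~\ref{lem:chain} to small tripods at the three outer essential
vertices of $T_0$, or at the three essential vertices of $R_0$.

\emph{The graph $\Theta$ for $n=4$.} By \cite[\S4.1]{KKP}, the group
$B_4\Theta$ has three generators, its second homology is nonzero, and
the cup product on its first cohomology vanishes. If it were a
nontrivial free product, each free factor would have rank at most two.
A two-generator subgroup of a right-angled Artin group is free or
abelian \cite{Ba}. So one free factor would be $\Z^2$, and the cup
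product would not vanish. Thus $B_4\Theta$ is one-ended, and it maps
onto $S_4$.

\emph{The graph $\Theta_4$ for $n=3$.} The group $B_3\Theta_4$ is the
fundamental group of a closed orientable surface of genus 3 \cite{KP}.
So it is one-ended, and it maps onto $S_3$.

\emph{The graph $2C_3$ for $n=3$.} Let the vertices be $x,y,z$, and
let $C_x$ be the cycle of length two that avoids $x$. Define $C_y$ and
$C_z$ likewise. Place one particle in the interior of an edge of each
of these cycles, and let $t_x,t_y,t_z$ be the braids in which one
particle goes around its cycle. The braid $t_x$ commutes with an
exchange of the other two particles at $x$. So $t_x$ lies in a factor
whose image contains their transposition, and similarly for $t_y$ and
$t_z$.

The torus $C_y\times C_z$ meets the diagonal only at $(x,x)$. So for
suitable orientations, $[t_y,t_z]$ is homotopic to a loop in which the
two particles move straight toward $x$, circle this puncture, and
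return. This loop avoids $C_x$, so it commutes with $t_x$ and lies in
a factor. Therefore $t_y$ and $t_z$ lie in the same factor. By
symmetry so does $t_x$, and the image of this factor is $S_3$.

\emph{The graph $\Theta'$ for $n=3$.} Let $u,v$ be the ends of
$\Theta$, and apply Lemma~\ref{lem:cut} at $v$. Take the base leaf on
the arc without a pendant edge. Let $s_1,s_2$ correspond to the other
two branches at $u$, and put $y=y^u_{12}$. Each of these branches
contains an essential vertex. So by Lemma~\ref{lem:basis}(2), each of
$$t_1=W^u_{12}s_2=s_1ys_1^{-1}ys_2,\qquad
t_2=W^u_{21}s_1=s_2y^{-1}s_2^{-1}y^{-1}s_1$$
commutes with an element of $Y$. Each has nonzero total exponent in
$s_1,s_2$, so it generates $\Z^2$ with that element. Thus $t_1$ and
$t_2$ lie in factors. They are pure, being even and commuting with a
transposition.

If $\Theta'$ is not 3-obstructed, then every factor has image of order
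at most two in $S_3$. Then $\pi$ lifts along
$\Z\rtimes\Z_2\to\Z_3\rtimes\Z_2=S_3$ to a homomorphism that kills the
pure elements of every factor. This lift sends $y$ to a reflection and
$s_i$ to a translation by some $a_i\not\equiv0\pmod3$. Killing $t_1$
and $t_2$ gives $2a_1+a_2=a_1+2a_2=0$. So $a_1=a_2=0$, a
contradiction.

Theorem~B for $n\ge3$ now follows from
Proposition~\ref{pro:criterion}.\qed

\subsection{Proof of Theorem B for $n=2$}
Suppose that $\Gamma$ is not 2-obstructed. We must show that
$\Gamma\in\G_2$.

The three loops of $T_3$ or $R_3$ satisfy the hypothesis of
Lemma~\ref{lem:chain}. So do the five cycles of length two in $2C_5$,
taken two steps apart. Such cycles in a minor lift to cycles of
$\Gamma$ with the same property. Hence none of the three graphs is a
minor of $\Gamma$.

Call a homomorphism $\omega:B_2\Gamma\to\Z$ a \emph{winding number} if
it has the following two properties.
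\begin{enumerate}
\item[(i)] It is odd exactly on the braids that are not pure.
\item[(ii)] It vanishes on $\pi_1(K\times L)$ whenever $K$ and $L$ are
disjoint connected subgraphs that both contain cycles.
\end{enumerate}
All factors of $B_2\Gamma$ are pure. So we obtain a winding number by
killing the factors and sending each free generator to $0$ or $1$
according to its permutation. It remains to show that a graph with a
winding number embeds in the plane without nested cycles.

A connected minor $\Gamma'$ of $\Gamma$ inherits a winding number.
Indeed, after subdividing, send each vertex of $\Gamma'$ into the
subgraph that is contracted to it, and each edge to a path through the
corresponding edge and the two subgraphs at its ends. This map keeps
disjoint cells disjoint, and it sends each cycle into a connected
subgraph with a cycle. So $\omega$ pulls back to a winding number on
$UD_2\Gamma'$. Both $H_1(B_2K_5)$ and $H_1(B_2K_{3,3})$ contain a
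torsion class with nontrivial permutation \cite[\S4.4]{KKP}. Hence a
graph with a winding number is planar.

\begin{lem}\label{lem:face}
Suppose that $\Gamma$ has a winding number, and that a subgraph $H$ is
a subdivision of $\Theta$ or of a 3-connected simple planar graph.
Then $H$ has a cycle $C$, bounding a region of $H$ in the sphere, such
that the component of $\Gamma-C$ containing $H-C$ has no cycle.
\end{lem}

\begin{proof}
For each cycle $C$ bounding a region, $H-C$ is connected and nonempty.
Let $t_C\in H_1(B_2H)$ be the class in which one particle goes around
$C$, oriented as the boundary of the region, while the other rests in
$H-C$. Let $\eta$ be the class of an exchange on a tripod. Embed $H$
in the plane, and map $H_1(B_2H)$ to $H_1(H)\oplus\Z$ by taking the
sum of the two trajectories and the number of half-turns. Then $\eta$
goes to $(0,\pm1)$, and $t_C$ goes to $([C],0)$ for a bounded region.
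So this map is onto. By Ko and Park \cite{KP},
$H_1(B_2H)\cong H_1(H)\oplus\Z$, and hence the map is an isomorphism.
It sends $\sum t_C$ to $(0,\pm2)$, so $\sum t_C=\pm2\eta$. As
$\omega(\eta)$ is odd, $\omega(t_C)\ne0$ for some $C$. The conclusion
follows from (ii).
\end{proof}

Call a set of vertices \emph{outer} if it meets every cycle and lies
on the boundary of one region in some planar embedding. Making this
region unbounded gives an embedding without nested cycles. So the next
proposition completes the proof of Theorem~B.

\begin{pro}
A graph with a winding number has an outer set.
\end{pro}

\begin{proof}
Let $\Gamma$ be a counterexample with the fewest vertices. It is
planar. It has at least four vertices, since otherwise the set of all
vertices is outer. Loops do not affect whether a set lies on the
boundary of a region.

\emph{Step 1. The graph is 2-connected.} Suppose that
$\Gamma=\Gamma_1\cup\Gamma_2$, where $\Gamma_1\cap\Gamma_2$ is a
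vertex $z$ and each $\Gamma_i$ has another vertex. If one of them is a
tree, then an outer set of the other is outer in $\Gamma$. Otherwise
each $\Gamma_i$ with a loop added at $z$ is a smaller minor. It has an
outer set $U_i$, which must contain $z$. Then $U_1\cup U_2$ is outer
in $\Gamma$.

\emph{Step 2. If $\Gamma-\{x,y\}$ is disconnected, its components
satisfy the following.} Here a component is the subgraph spanned by
its vertices.
\begin{enumerate}
\item[(a)] A component without a cycle is a single vertex.
\item[(b)] At most two components have cycles.
\item[(c)] At most one component has more than one vertex.
\end{enumerate}

For (a), suppose that a component $K$ is a tree with more than one
vertex. Contract it to a vertex $z$. The resulting graph has an outer
set $U$. After its loops are deleted, $U$ lies on a cycle $C$ bounding
a region. We can embed $\Gamma$ by drawing $K$ in place of a path
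$xzy$. If $z\notin C$, then $U$ is outer in $\Gamma$. If $C$ passes
through $x,z,y$, then $(U-\{z\})\cup\{x,y\}$ is outer in $\Gamma$,
since every cycle meeting $K$ contains $x$ or $y$. Otherwise $C$ has
length two and its vertices are, say, $x$ and $z$. Then every cycle of
$\Gamma$ contains $x$ or $y$, so $\{x,y\}$ is outer. Each case is a
contradiction.

For (b), apply Lemma~\ref{lem:face} to a copy of $\Theta$ whose arcs
pass through three components with cycles.

For (c), suppose that $K_1$ and $K_2$ both have more than one vertex.
They have cycles by (a). Write $\Gamma=\Gamma_1\cup\Gamma_2$ with
$\Gamma_1\cap\Gamma_2=\{x,y\}$ and $K_i\subset\Gamma_i$. Add to
$\Gamma_i$ a path $xzy$ with a loop at $z$. The result is a smaller
minor of $\Gamma$, so it has an outer set $U_i$, and $z\in U_i$. Once
the loop is deleted, the region bordering $U_i$ runs along $xzy$. Glue
the two embeddings at $x$ and $y$ so that these regions merge. Then
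$U_1\cup U_2\cup\{x,y\}$, with $z$ removed, is outer in $\Gamma$. This
is a contradiction.

\emph{Step 3.} Let $W$ be the set of vertices with at least three
neighbors other than themselves. If $W$ is empty, the set of all
vertices is outer. Otherwise the components of $\Gamma-W$ are paths,
possibly with loops and multiple edges, each joining two distinct
vertices of $W$. Call them \emph{threads}, and call a thread
\emph{cyclic} if it contains a cycle. By (b), two vertices $x,y$ of
$W$ are joined by at most two cyclic threads. If $|W|\ge3$, they are
joined by at most one. Indeed, a component of $\Gamma-\{x,y\}$ that
meets $W$ is not a single vertex, so it has a cycle by (a).

If $|W|\le3$, we can draw $W$ and the cyclic threads along a circle,
with everything else inside it. Their vertices then form an outer set.

So $|W|\ge4$. Join two vertices of $W$ when an edge or a thread joins
them in $\Gamma$. By (c), the resulting simple graph is 3-connected.
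Realize a subdivision $H$ of it in $\Gamma$, passing through a cyclic
thread whenever there is one. Let $C$ be the cycle given by
Lemma~\ref{lem:face}. The component of $\Gamma-C$ containing $H-C$ has
no cycle. The remaining vertices outside $C$ lie in unused threads,
which are not cyclic. So the vertices of $C$ meet every cycle. The
unused edges and threads are loops or are parallel to paths of $H$,
and they can be drawn outside the region bounded by $C$. Hence the
vertices of $C$ form an outer set. This final contradiction proves the
proposition.
\end{proof}

\section{Conjectures}\label{s:five}
Theorem~A, Proposition~\ref{pro:criterion} and the rest of
\S\ref{s:four} give a criterion that is uniform in the braid index.

\begin{cor}
For $n\ge2$, the group $P_n\Gamma$ is a right-angled Artin group if
and only if no one-ended subgroup of $B_n\Gamma$ contains a braid that
induces an $n$-cycle.
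\end{cor}

Kim, Ko and Park call a graph an \emph{$n$-nucleus} if it is minimal
under containment among the graphs whose $n$-braid groups are not
right-angled Artin groups. Their Conjecture~5.1 says that $B_n\Gamma$
is a right-angled Artin group exactly when $\Gamma$ contains no
$n$-nucleus.

\begin{cor}
This conjecture holds for $n=2$, and there are finitely many 2-nuclei
up to homeomorphism.
\end{cor}

\begin{proof}
Having an outer set is preserved under subdivision and under passing
to connected minors. So the same is true of membership in $\G_2$. By
Robertson and Seymour \cite{RS}, the class $\G_2$ has finitely many
excluded minors. Each of these is a minor of only finitely many
topologically minimal graphs. Now apply Theorems A and B.
\end{proof}

Neither condition in the definition of $\G_2$ can be dropped. The
graphs $T_3$, $R_3$ and $2C_5$ are outerplanar. The cube has none of
them as a minor, but every planar embedding of it has nested cycles.
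We have not listed the minimal graphs that fail the condition on
nested cycles, so the exact number of 2-nuclei is not determined here.

For $n=2$, passing to the pure subgroup produces no new right-angled
Artin groups. We expect the same of every subgroup of finite index,
and leave this open.

\begin{con}
If $B_2\Gamma$ has a subgroup of finite index that is a right-angled
Artin group, then $\Gamma\in\G_2$.
\end{con}

\end{document}
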